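# Bayesian Linear Regression With Far More Correlated Responses Than Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the posterior distribution in a group-sparse linear regression with $d$ correlated responses and an unknown, unstructured covariance matrix. Known contraction rates for this model require $d^2\log n\ll n$ and bounded eigenvalues. We allow $d$ to be as large as $e^{c\sqrt n}$, and the covariance matrix may be singular or have diverging eigenvalues. We use a spike-and-slab prior on the coefficients and an LKJ prior on the partial correlations. Although the covariance matrix cannot be estimated, the posterior exploits it. When the signals are sparse across responses, every response is recovered and its predictors are selected as if the errors were independent with certain effective variances. These are defined for every covariance matrix, never exceed the marginal variances, and can be smaller by any power of $n$. For generic eigenvectors they are bounded by the noise left after removing $cn$ principal components, and we show that no procedure can remove more than $2n$. The proofs use no tests and no prior concentration for the covariance matrix. They rest on the concavity of the log marginal likelihood in the logarithms of the principal minors of the residual Gram matrix.

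**Keywords:** Bayesian variable selection; covariance matrix; determinantal measure; group sparsity; minimax rate; multivariate linear regression; posterior contraction rate.

## 1 Introduction

Spike-and-slab posteriors are well understood when there is one response (Castillo et al., 2015). With $d$ responses, the error covariance matrix is a second high-dimensional unknown. Ning, Jeong and Ghosal (2020) obtained a contraction rate for the full posterior in this setting. Their squared rate contains the term $d^2\log n/n$, and the eigenvalues of the covariance matrix must be bounded above and below. Similar restrictions appear in Zhang and Ghosh (2019) and Jeong and Ghosal (2021). Shen and Deshpande (2022) relax them for a sparse precision matrix, but still need $d\ll n$.

In many applications $d$ is far larger than $n$ and the eigenvalues are far from bounded.

1. *Gene expression.* Tens of thousands of transcripts are measured on a few hundred subjects. Batch effects and cell composition produce strong correlations.
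2. *Sales panels.* There are many more stores than weeks of data, and stores share regional and seasonal shocks of very different strengths.

Two questions arise. Does a joint model with an unstructured covariance matrix remain valid? If so, does it still deliver the gain in precision that has motivated joint modeling since Zellner (1962)? Fitting each equation separately is safe for any $d$, but its noise level is the marginal variance.

Existing guarantees of a gain for $d\gg n$ assume structure. Tan et al. (2018) assume a sparse precision matrix. Leek and Storey (2008), Sun et al. (2012) and Wang et al. (2017) assume a few latent factors; they also allow the factors to be correlated with the predictors, which we do not. For an unstructured matrix with $d$ proportional to $n$, Robinson et al. (2021) find the best detector of one given signal within a class of shrinkage filters.

In this paper we answer both questions affirmatively, with no structural assumption on the covariance matrix. The dimension $d$ enters the rate only through its logarithm. The noise level of response $k$ is an *effective variance* $\sigma_k^2$, the part of its variance that cannot be removed by a penalized regression on the other errors. A lower bound shows that this is the right quantity. For example, suppose that the eigenvalues decay like $d\,i^{-a}$ with $a>1$ and the eigenvectors are generic. Then the squared error per nonzero coefficient is of order $n^{-a}$ up to a logarithm, and this is minimax. Separate regressions give $n^{-1}$.

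The general theory of posterior contraction cannot give such results, because it charges the regression coefficients for the prior mass of a neighborhood of the covariance matrix. We show instead that the marginal likelihood ratio is dominated by a weighted geometric mean of classical likelihood ratios for small subsets of responses. The weights of the subsets containing any given response sum to exactly one, and they depend on the errors only through their Gram matrix. Rotational invariance in the sample space then controls the noise, whatever the correlations are.

We combine several known ideas. Convexity of log-determinants under diagonal scaling, and scaling to equal leverages, go back to Tyler (1987), Barthe (1998) and Forster (2002). We use determinantal identities from Kulesza and Taskar (2012) and Mutný et al. (2020), and a fixed point comparison in the manner of Yates (1995). The effective variances are related to ridge leverage scores (Alaoui and Mahoney, 2015), and tail sums of eigenvalues play a similar role in Bartlett et al. (2020). The lower bound uses a row–column duality of the kind studied by Dawid (1981). The domination inequality and the theorems below appear to be new.

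We consider the model
$$Y=X\beta+E. \tag{1.1}$$
Here $Y$ is $n\times d$, the design $X$ is a fixed $n\times p$ matrix, and the rows of $E$ are independent $\mathcal N(0,\Sigma)$. The predictors are divided into $G$ known groups of sizes $p_j\le p_{\max}$, with submatrices $X_j$. The $k$th column of $\beta$ is $\beta_k$, and $\beta_{jk}$ is its part in group $j$. Let $S_{\beta,k}=\{j:\beta_{jk}\ne0\}$, $s_{\beta,k}=|S_{\beta,k}|$, $S_\beta=(S_{\beta,k})_{k\le d}$ and $s_\beta=\sum_ks_{\beta,k}$. The true values are $\beta_0$ and $\Sigma_0$, with corresponding $S_0$, $S_{0,k}$, $s_{0,k}$ and $s_0$.

We use the following notation. Throughout, $\Delta=X(\beta-\beta_0)$, and $E$ denotes the true error matrix. For an $n\times d$ matrix $R$, $R_k$ is its $k$th column and $R_T$ collects the columns in $T$. For a $d\times d$ matrix $Q$, $Q_T$ is the principal submatrix. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product, and $\|X\|_\circ=\max_j\|X_j\|$. For a set $S$ of groups, $P_S$ is the projection on the span of their columns. All results are non-asymptotic. The constant $c_0$ is small, $A_0$ and $M$ are large, and all three are universal.

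Section 2 specifies the priors and Section 3 states the results. Section 4 describes a sampler, and Section 5 contains the proofs.

## 2 Prior specifications

The priors have three tuning parameters. The *budget* $r$ is, up to a constant, the number of common noise components that the posterior may remove. The *range* $K$ bounds all scales in the problem and enters the rate only logarithmically. The exponent $A$ governs sparsity.

**Assumption 1** (Tuning). $0<r\le c_0\min(n,d)$, $K\ge nd\max(1,1/r)$ and $A\ge A_0$.

Put
$$L=\log G+p_{\max}\log K,\qquad \bar s=\frac{c_0n}{L\log K},\qquad s^\star=\frac{c_0nd}{rL}.$$

### 2.1 Prior for regression coefficients

A support with $\max_ks_{\beta,k}\le\bar s$ and $s_\beta\le s^\star$ receives prior probability proportional to $e^{-ALs_\beta}$. Other supports are excluded. Given the support, the nonzero blocks are independent with the slab density of Ning et al. (2020),
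$$(\lambda/a_j)^{p_j}\exp(-\lambda\|\beta_{jk}\|),\qquad \lambda=1/K. \tag{2.1}$$
They show that $a_j\asymp\sqrt{p_j}$ and that $\lambda\|\beta_{jk}\|$ has the gamma distribution with shape $p_j$ and unit rate.

### 2.2 Prior for the covariance matrix

Let
$$t=r/d,\qquad\theta=64t,\qquad N=(n+2)/\theta .$$
Independently of $\beta$, the precision matrix $\Omega=\Sigma^{-1}$ has density proportional to
$$(\det\Omega)^{(N-n-d-1)/2}\ \prod_{k=1}^d\Omega_{kk}^{\,1-(N-n)/2}\ \exp\{-\operatorname{Tr}\Omega/(2K)\}. \tag{2.2}$$
In other words, the $\Omega_{kk}$ are independent exponential variables with mean $2K$. The correlation matrix of $\Omega$ is independent of them and has the LKJ distribution (Lewandowski et al., 2009).

This prior is proper and has full support. It follows the separation strategy of Barnard et al. (2000), which Wong et al. (2003) applied to the precision matrix. It is also close to the hierarchical inverse Wishart prior of Huang and Wand (2013).

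## 3 Main results

### 3.1 Posterior contraction rate

**Assumption 2** (True parameters). The numbers $\|X\|_\circ$, $\max_k\Sigma_{0,kk}$ and $\sum_{j,k}\|\beta_{0,jk}\|$ are at most $K$. Moreover $s_0\ge1$, $A\max_ks_{0,k}\le\bar s$ and $As_0\le s^\star$.

Nothing else is assumed about $\Sigma_0$. If $K$ is a power of $nGd$ and the group sizes are bounded, then $L\asymp\log(nGd)$. Each response may then have up to order $n/L^2$ predictors, and $s_0$ may be much larger than $n$.

**Definition 3.1** (Effective variances). Let $\bar\Sigma=\Sigma_0+K^{-1}I_d$ and $0<r<d$. A positive vector $(\sigma_1^2,\dots,\sigma_d^2)$ is *$r$-admissible* if, for every $k$,
$$\min_{\alpha\in\mathbb R^d}\Big\{(e_k-\alpha)'\bar\Sigma(e_k-\alpha)+\frac dr\sum_{l=1}^d\sigma_l^2\alpha_l^2\Big\}\le\sigma_k^2. \tag{3.1}$$

Thus the $k$th error can be predicted with accuracy $\sigma_k^2$ by a linear combination whose weights are spread over about $d/r$ responses or more. For eigenvalues $\lambda_1\ge\dots\ge\lambda_d\ge0$, put
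$$\tau(q)=\frac1d\sum_{i>q}\lambda_i .$$

**Proposition 3.2.**

(a) There is a least $r$-admissible vector $\sigma^2(r)$. It satisfies (3.1) with equality, and $\sigma_k^2(r)\le\bar\Sigma_{kk}$.

(b) Suppose that $\bar\Sigma\preceq FF'+D$ with $D$ positive and diagonal, and that the projection on the column space of $D^{-1/2}F$ has diagonal entries at most $r/(2d)$. Then $(2D_{kk})_{k\le d}$ is $r$-admissible.

(c) Suppose that $\Sigma_0=O\Lambda O'$, where $\Lambda=\operatorname{diag}(\lambda_i)$ and $O$ is a Haar orthogonal matrix. With probability at least $1-d(e^{-r/12}+e^{-d/64})$, the constant vector $8\tau(r/8)+8/K$ is $r$-admissible.

Part (b) covers factor models with up to order $r$ incoherent factors of arbitrary strengths. It needs no eigenvalue gap and no knowledge of the number of factors.

Fix any $r$-admissible vector, for instance the least one. The priors do not depend on it. Let $V=\operatorname{diag}(\sigma_k^2)$ and $\Upsilon=V+t\bar\Sigma$, and define
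$$\mathcal L(\beta)=\min_{B\subseteq\{1,\dots,d\}}\Big\{n|B|+\operatorname{Tr}\big(\Delta_{B^c}\Upsilon_{B^c}^{-1}\Delta_{B^c}'\big)\Big\}.$$
This is a Mahalanobis loss in which a response may be discarded at the price $n$. Whenever $\mathcal L(\beta)<n$, it equals $\operatorname{Tr}(\Delta\Upsilon^{-1}\Delta')$.

We say that a statement about $\beta$ holds *with high posterior probability* if, with $\mathbb P_0$-probability at least $1-M/K$, its posterior probability is at least $1-M/K$.

**Theorem 3.3** (Contraction). Under Assumptions 1 and 2, with high posterior probability,
$$s_\beta\le2s_0\qquad\text{and}\qquad\mathcal L(\beta)\le MAs_0L .$$

**Remark 1.** Suppose, as in Ning et al. (2020), that $\|\Sigma_0\|$ is bounded and $s_0L\ll n$. With $A=A_0$, the theorem gives $\|X(\beta-\beta_0)\|_F^2\lesssim s_0L$. This is their rate without the term $d^2\log n$, and it holds for $d\gg n$.

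### 3.2 Dimensionality and recovery

When the signals are sparse across responses, each response attains its own rate.

**Theorem 3.4** (Simultaneous recovery). Let Assumptions 1 and 2 hold, and suppose that $As_0\le c_0d/r$. With high posterior probability, for all $k=1,\dots,d$ simultaneously,
$$s_{\beta,k}\le2s_{0,k}\qquad\text{and}\qquad\|X(\beta_k-\beta_{0,k})\|^2\le MA\,\sigma_k^2\,s_{0,k}L .$$

In particular, $\beta_k=0$ for every response without signal. Define the restricted eigenvalue
$$\kappa_k=\inf\big\{\|Xb\|^2/(n\|b\|^2):\ b\ne0\text{ has at most }3s_{0,k}\text{ nonzero groups}\big\}.$$
For the other responses, the theorem gives $\|\beta_k-\beta_{0,k}\|^2\le MA\sigma_k^2s_{0,k}L/(n\kappa_k)$.

**Remark 2.** The order $d/r$ in the sparsity condition cannot be improved. Let $\Sigma_0$ be block diagonal with blocks $I+w\mathbf 1\mathbf 1'$ of size $2d/r$. By Proposition 3.2(b), $\sigma_k^2(r)\le2+2/K$ for every $w$. Now add $b$ to the coefficient of one predictor, of squared norm $n$, in all responses of one block. The Kullback–Leibler divergence is at most $nb^2/(2w)$. Hence a squared error of order $w/n$ is unavoidable when $s_0=2d/r$, even if $\Sigma_0$ is known.

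### 3.3 Selection

**Theorem 3.5** (Selection). Under the conditions of Theorem 3.4, suppose that
$$n\kappa_k\|\beta_{0,jk}\|^2\ge MA\sigma_k^2L\qquad\text{for all }k\text{ and all }j\in S_{0,k}.$$
With high posterior probability, $|S_{\beta,k}\triangle S_{0,k}|\le Ms_{0,k}/A$ for all $k$. In particular, $S_\beta=S_0$ if $A>M\max_ks_{0,k}$.

If each response has a bounded number of predictors, a constant $A$ therefore recovers all $d$ supports exactly. The required squared signal is of order $\sigma_k^2L/n$, whatever the total sparsity within the allowed range.

### 3.4 Optimality

**Theorem 3.6** (Lower bound). Let $d\ge2n\ge4$ and $1\le s_0\le2^{-16}d$, and put $\bar m=G\lfloor d/s_0\rfloor$. Suppose that every group contains a column of $X$ with squared norm at most $n$. Fix a positive diagonal matrix $D$ and a spectrum $\Lambda$ with $\tau(2n)>0$. Let $\Sigma_0=D^{1/2}O\Lambda O'D^{1/2}$, where $O$ is a Haar orthogonal matrix.

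There is a finite set $\mathcal C$ of coefficient matrices with the following properties. Each member has $s_0$ nonzero blocks, in distinct responses, with $n\|\beta_{jk}\|^2=D_{kk}\tau(2n)(\log\bar m)/32$. For every estimator $\hat\beta$, even one that uses $D$ and $\Lambda$, there is $\beta_0\in\mathcal C$ such that
$$n\sum_{k=1}^d\frac{\|\hat\beta_k-\beta_{0,k}\|^2}{D_{kk}}\ge\frac{\tau(2n)\,s_0\log\bar m}{128}$$
with probability at least $1/2$ over $O$ and the data. Likewise, every selection rule misses the true support with probability at least $1/2$ for some $\beta_0\in\mathcal C$.

To compare the bounds, take $D=I$, $r=c_0n$, a constant $A$, bounded group sizes and restricted eigenvalues bounded away from zero. Let $s_0\le c_0d/(Ar)$ and $\log\bar m\asymp L$, and let $K$ be large enough for the term $8/K$ to be negligible. By Proposition 3.2(c) and Theorem 3.4, the posterior attains the squared error
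$$\tau(c_0n/8)\,\frac{s_0L}{n},\qquad\text{while no procedure improves on the order}\qquad\tau(2n)\,\frac{s_0L}{n}.$$
The same comparison holds for the selection threshold. The posterior is thus minimax, without knowing the spectrum, whenever $\tau(c_0n/8)\asymp\tau(2n)$. If $\lambda_i\asymp d\,i^{-a}$ with $a>1$ and $d\ge4n$, both tail sums are of order $n^{1-a}$. This gives the example in the introduction.

**Remark 3.** The lower bound applies around every covariance matrix. Let $d>4n$, take $D=\operatorname{diag}\sigma^2(4n)$, and let $\Lambda$ be the spectrum of $D^{-1/2}\bar\Sigma D^{-1/2}$. The family in Theorem 3.6 then contains $\bar\Sigma$. Summing the equalities (3.1), each divided by $d\sigma_k^2/(4n)$, gives $\sum_i\lambda_i/(\lambda_i+d/(4n))=4n$. Hence $\tau(2n)\ge1/2$. On this family, no procedure improves on the weights $\sigma_k^2(4n)$ by more than a constant.

We do not obtain sharp constants or a distributional approximation. The coverage of credible sets in this regime remains open.

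## 4 Computational algorithms

The posterior can be explored without forming a $d\times d$ matrix. Write $R=Y-X\beta=E-\Delta$ and $Q^R=K^{-1}I_d+R'R$. In (2.2), the power of $\Omega_{kk}$ is $-N(1-\theta)/2$, so that factor is proportional to
$$\int_0^\infty\psi_k^{N(1-\theta)/2-1}e^{-\psi_k\Omega_{kk}/2}\,d\psi_k .$$
Let $\Psi=\operatorname{diag}(\psi_k)$. The integral over $\Omega$ is now a Wishart integral. Hence the posterior of $\beta$ is the marginal of the law
$$d\Pi(\beta,\psi\mid Y)\propto\det(\Psi+Q^R)^{-N/2}\prod_k\psi_k^{N(1-\theta)/2-1}\,d\psi\,d\Pi(\beta). \tag{4.1}$$

Put $\tilde\psi_l=\psi_l+1/K$. For a set $J$ of responses, define the $n\times n$ matrix
$$W_{-J}=\Big(I_n+\sum_{l\notin J}R_lR_l'/\tilde\psi_l\Big)^{-1}=I_n-R_{J^c}(\Psi+Q^R)_{J^c}^{-1}R_{J^c}' . \tag{4.2}$$
The Schur complement of the $k$th diagonal entry of $\Psi+Q^R$ is $\psi_k+\varrho_k$, where $\varrho_k=K^{-1}+R_k'W_{-\{k\}}R_k$. Consequently, given $(\beta_l,\psi_l)_{l\ne k}$,
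$$d\Pi(\beta_k\mid\cdots)\propto\varrho_k^{-(n+2)/2}\,d\Pi(\beta_k\mid\beta_{-k}). \tag{4.3}$$
Given $\beta_k$ as well,
$$h_k:=\frac{\varrho_k}{\psi_k+\varrho_k}\sim\operatorname{Beta}\Big(\frac{N\theta}2,\frac{N(1-\theta)}2\Big). \tag{4.4}$$

A sweep visits each response. It applies any spike-and-slab move to the single-response posterior (4.3), draws $\psi_k$ from (4.4), and updates (4.2) by rank-one formulas in $O(n^2)$ operations. We make no claim about the mixing time.

## 5 Proofs

The letters $c$ and $C$ denote positive universal constants that may change between lines and do not depend on $c_0$, $A_0$ or $M$. The assumptions imply
$$N\le K,\qquad L\log K\le c_0n,\qquad As_0L\le64c_0N .$$
So $K$ is large, and any bound $e^{-cn}$ is below $K^{-100}$ once $c_0$ is small enough.

Besides chi-square tail bounds (Laurent and Massart, 2000), we use three published results.

- If $f(u,x)$ is jointly concave, then $x\mapsto\log\int e^{f(u,x)}du$ is concave (Prékopa, 1973).
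- If $U$ is an $n\times n$ Haar orthogonal matrix and $B$ is fixed, then (Meckes, 2019, Chapter 5)
$$\mathbb P(|\langle B,U\rangle|>y)\le2\exp(-cny^2/\|B\|_F^2). \tag{5.1}$$
- If $Z$ is a standard Gaussian matrix with $n$ rows, then $\mathbb E\|ZB\|\le\sqrt n\|B\|+\|B\|_F$ (Gordon, 1985).

**A determinantal representation.** For $u\in\mathbb R^d$ and a vector $x=(x_T)$ indexed by the subsets of $\{1,\dots,d\}$, put $u(T)=\sum_{k\in T}u_k$ and
$$f(u,x)=\frac N2\Big\{\theta\sum_ku_k-\log\sum_Te^{u(T)+x_T}\Big\},\qquad\ell(x)=\log\int e^{f(u,x)}du .$$
The integral is finite because $0<\theta<1$. Let $\mu_{u,x}$ be the probability measure on subsets proportional to $e^{u(T)+x_T}$. Let $\bar\mu_x$ be its average under the density $e^{f(u,x)-\ell(x)}$. We write $\mu(\phi)$ for the expectation of a function $\phi$ under $\mu$.

Set $x^R_T=\log\det Q^R_T$ and $u_k=-\log\psi_k$. The expansion
$$\det(\Psi+Q^R)=\det\Psi\,\sum_Te^{u(T)}\det Q^R_T \tag{5.2}$$
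shows that (4.1) is proportional to $e^{f(u,x^R)}du\,d\Pi(\beta)$. We abbreviate $\mu_u=\mu_{u,x^R}$ and $\bar\mu_E=\bar\mu_{x^E}$.

The measure $\mu_u$ is determinantal, with kernel
$$H=I-\Psi^{1/2}(\Psi+Q^R)^{-1}\Psi^{1/2},$$
whose diagonal entries are the $h_k$ of (4.4). This means that (Kulesza and Taskar, 2012, Theorem 2.2)
$$\mu_u(T\supseteq T_0)=\det H_{T_0}\le\prod_{k\in T_0}h_k . \tag{5.3}$$
Applying (5.2) to $Q^R+z\Gamma$, for a symmetric $\Gamma$ and a scalar $z$, gives
$$\mu_u\big(\det(I+z(Q^R_T)^{-1}\Gamma_T)\big)=\det\big(I+z(\Psi+Q^R)^{-1}\Gamma\big). \tag{5.4}$$
In particular, the mean of $(Q^R_T)^{-1}$, padded with zeros, is $(\Psi+Q^R)^{-1}$. Conditioning on $T\cap J=\emptyset$ gives the same type of measure with the responses in $J$ deleted.

Call $u$ *balanced* if $\theta/2\le h_k\le2\theta$ for all $k$. By (4.4), for every $R$, the vector $u$ is balanced with conditional probability at least $1-Cde^{-cn}$. The case $R=E$ of (4.4) also gives
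$$\bar\mu_E(k\in T)=\theta\qquad\text{for every }k. \tag{5.5}$$

The next lemma is the domination inequality. When $\phi=0$, it bounds the marginal likelihood ratio by a weighted geometric mean of the ratios $\det Q^E_T/\det Q^R_T$.

**Lemma 5.1.** For every $R$ and every function $\phi$ on subsets with values in $[0,1]$,
$$\int\exp\Big\{f(u,x^R)+\frac N4\mu_u(\phi)\Big\}du\le\exp\Big\{\ell(x^E)-\frac N2\bar\mu_E(x^R-x^E-\phi)\Big\}.$$

*Proof.* Since $1-e^{-y}\ge y/2$ on $[0,1]$,
$$f(u,x^R-\phi)-f(u,x^R)=-\frac N2\log\mu_u(e^{-\phi})\ge\frac N4\mu_u(\phi).$$
So the left side of the claim is at most $e^{\ell(x^R-\phi)}$. The function $f$ is jointly concave, and hence $\ell$ is concave by Prékopa's theorem. The gradient of $\ell$ at $x^E$ is $-(N/2)\bar\mu_E$. The claim follows from the tangent inequality at $x^E$. ∎

**Control of the noise.** For a subset $T$, define
$$\bar E_T=E_T(Q^E_T)^{-1/2},\qquad\bar\Delta_T=\Delta_T(Q^E_T)^{-1/2},\qquad J_T=I+\bar\Delta_T'\bar\Delta_T,\qquad W_T=I_n-\bar E_T\bar E_T' .$$
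Then $\|\bar E_T\|\le1$ and $0\preceq W_T\preceq I_n$. Let $m_k=s_{\beta-\beta_0,k}$ and $m_T=\sum_{k\in T}m_k$.

**Lemma 5.2.** There are a universal $c_1>0$ and an event $\mathcal E$ of probability at least $1-C/K$ on which $\|E\|_F^2\le K^3$ and the following holds. There are families $\mathcal T_1$ and $\mathcal T_2$ of subsets with
$$\sum_{T\in\mathcal T_1}(2\theta)^{|T|}\le K^{-31},\qquad\bar\mu_E(\mathcal T_2)\le K^{-20},$$
such that:

(i) If $T\notin\mathcal T_1$ and $|T|\le c_1n$, then $\|P_S\bar E_T\|\le1/8$ whenever $|S|\le c_1n/L$.

(ii) If $T\notin\mathcal T_2$, then $\|P_SW_TE_l\|^2\le C(|S|L/n)\|W_TE_l\|^2$ for all $S$ and $l$.

(iii) If $T\notin\mathcal T_2$, then for all $\beta$ with $\|\Delta\|_F\le K^7$,
$$|\langle\bar E_T,\bar\Delta_TJ_T^{-1}\rangle|\le\tfrac18\|\bar\Delta_TJ_T^{-1}\|_F^2+Cm_TL/n .$$

*Proof.* The bound on $\|E\|_F$ follows from Markov's inequality. Condition on $E'E$. This fixes $Q^E$ and $\bar\mu_E$, and $E$ has the same conditional law as $UE$ with $U$ Haar. Replacing $E$ by $UE$ multiplies $\bar E_T$ and $W_TE_l$ on the left by $U$. Let $\mathcal T_1$ collect the sets with $|T|\le c_1n$ for which the inequality in (i) fails for some $S$. Let $\mathcal T_2$ collect the sets for which an inequality in (ii) or (iii) fails.

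For (i), there are at most $2e^{c_1n}$ sets $S$, and each $P_S$ has rank at most $c_1n$. Apply (5.1) on $1/4$-nets of the two unit spheres involved, which have at most $9^{c_1n}$ points each. For small $c_1$ this gives $\mathbb P(T\in\mathcal T_1)\le e^{-cn}$. Therefore
$$\mathbb E\sum_{T\in\mathcal T_1}(2\theta)^{|T|}\le e^{-cn}(1+2\theta)^d\le e^{-cn+128r}\le K^{-32}.$$

For (ii), there are at most $e^{2mL}$ pairs $(S,l)$ with $|S|=m\ge1$. By (5.1) on a net of the unit sphere in the range of $P_S$, each pair fails with probability at most $e^{-40mL}$ if $C$ is large.

For (iii), the case $m_T=0$ is trivial. There are at most $e^{mL}$ support patterns on $T$ with $m_T=m\ge1$. For each pattern, $\bar\Delta_T$ lies in a ball of radius $K^{15/2}$ in a space of dimension at most $mp_{\max}$. This ball has a $K^{-2}$-net with at most $e^{10mL}$ points. By (5.1), at each net point,
$$|\langle\bar E_T,\bar\Delta_TJ_T^{-1}\rangle|\le C\|\bar\Delta_TJ_T^{-1}\|_F\sqrt{mL/n}$$
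except with probability $e^{-40mL}$.

The map $\bar\Delta_T\mapsto\bar\Delta_TJ_T^{-1}$ applies the odd 1-Lipschitz function $y/(1+y^2)$ to the singular values. It is therefore 1-Lipschitz in the Frobenius norm. Since $\|\bar E_T\|_F\le\sqrt n$, the inequality in (iii) follows on the whole ball.

Summing over $m$ gives $\mathbb P(T\in\mathcal T_2\mid E'E)\le K^{-21}$, and hence $\mathbb E\,\bar\mu_E(\mathcal T_2)\le K^{-21}$. Markov's inequality completes the proof. ∎

**Concentration of the joint posterior.** Let $\Gamma=\Delta'\Delta$, and put
$$\Phi_T=\operatorname{Tr}\{(Q^R_T)^{-1}\Gamma_T\},\qquad\bar\Phi=\mu_u(\Phi)=\operatorname{Tr}\{(\Psi+Q^R)^{-1}\Gamma\}.$$

**Lemma 5.3.** On $\mathcal E$, the following hold with probability at least $1-C/K$ under (4.1). The vector $u$ is balanced, $s_\beta\le2s_0$, and
$$\bar\Phi+\mu_u(\mathcal T_2)\le CAs_0L/N .$$

*Proof.* Until Step 4, let $\beta$ have a support allowed by the prior and satisfy $\sum\|\beta_{jk}\|\le K^5$. Then $\|\Delta\|_F\le K^7$, $m_k\le2\bar s$, and $m:=\sum_km_k\le s_\beta+s_0\le2s^\star$.

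*Step 1: irregular subsets.* Call $T$ *regular* if $T\notin\mathcal T_1$, $|T|\le c_1n$ and $m_T\le c_1n/L$. For balanced $u$, (5.3) gives
$$\mu_u(T)\le(2\theta)^{|T|},\qquad\mu_u\Big(\prod_{k\in T}(1+w_k)\Big)\le\exp\Big(2\theta\sum_kw_k\Big)\quad\text{for }w_k\ge0.$$
Take $1+w_k=e$, and then $1+w_k=e^{m_k/(2\bar s)}$. Markov's inequality yields
$$\mu_u(T\text{ irregular})\le K^{-31}+e^{-c_1n+256r}+\exp\Big\{-\frac{c_1n/L-4\theta m}{2\bar s}\Big\}\le K^{-30}. \tag{5.6}$$
Here we used $\theta m\le128c_0n/L$ and the definition of $\bar s$. The same argument applies to $\mu_{u,x^E}$, so $\bar\mu_E(T\text{ irregular})\le2K^{-30}$.

*Step 2: regular subsets.* For regular $T$, put
$$Z=J_T^{-1/2}(\bar E_T'\bar\Delta_T+\bar\Delta_T'\bar E_T)J_T^{-1/2},\qquad y=\|\bar\Delta_TJ_T^{-1/2}\|_F^2 .$$
Then
$$(Q^E_T)^{-1/2}Q^R_T(Q^E_T)^{-1/2}=J_T^{1/2}(I-Z)J_T^{1/2}.$$
The columns of $\bar\Delta_T$ lie in the span of at most $m_T$ groups, and $\|\bar\Delta_TJ_T^{-1/2}\|\le1$. So Lemma 5.2(i) gives $\|Z\|\le1/4$ and $\|Z\|_F^2\le y/16$. It follows that the eigenvalues of $(Q^R_T)^{-1}\Gamma_T$ are at most $4/3$, and that $\Phi_T\le4y/3$.

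If also $T\notin\mathcal T_2$, then (iii) gives $\operatorname{Tr}Z\le y/4+Cm_TL/n$. We have $\log\det J_T\ge y$ and $\log\det(I-Z)\ge-\operatorname{Tr}Z-\|Z\|_F^2$. Therefore
$$x^R_T-x^E_T\ge\tfrac14\Phi_T-Cm_TL/n . \tag{5.7}$$
For every $T$ and every $\beta$, the bounds $Q^R\succeq K^{-1}I$ and $Q^E\preceq K^4I$ give
$$x^R_T-x^E_T\ge-5d\log K. \tag{5.8}$$

*Step 3: the numerator.* Apply Lemma 5.1 with
$$\phi_T=\tfrac14\max\{\min(\Phi_T,1),\mathbb 1(T\in\mathcal T_2)\}.$$
Use (5.7) on the regular sets outside $\mathcal T_2$, and (5.8) on the others, which have $\bar\mu_E$-mass at most $2K^{-20}$. By (5.5), $N\bar\mu_E(m_T)=(n+2)m$. Thus
$$\int\exp\Big\{f(u,x^R)+\frac N4\mu_u(\phi)\Big\}du\le\exp\{\ell(x^E)+CL(s_\beta+s_0)\}. \tag{5.9}$$

*Step 4: the denominator.* Use the unnormalized prior weights $e^{-ALs_\beta}$. Consider the $\beta$ with support $S_0$ whose coordinates are within $K^{-10}$ of those of $\beta_0$. By (2.1), this set has weight at least $e^{-(A+C)Ls_0}$. On it, $\|\Delta\|_F\le K^{-7}$, so $Q^R\preceq(1+3K^{-4})Q^E$ and $\ell(x^R)\ge\ell(x^E)-1$. Hence
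$$\int e^{\ell(x^R)}d\Pi(\beta)\ge\exp\{\ell(x^E)-(A+C)Ls_0\}. \tag{5.10}$$

For every $\beta$, (5.8) gives $\ell(x^R)\le\ell(x^E)+K^3$. Given any allowed support, the gamma tail bound shows that $\sum\|\beta_{jk}\|>K^5$ has prior probability at most $2^Ke^{-K^4/2}$. So this event has posterior probability at most $1/K$.

There are at most $e^{sL}$ supports of size $s$. Combining (5.9), (5.10) and Markov's inequality, we obtain, with posterior probability at least $1-C/K$,
$$\frac N4\mu_u(\phi)+(A-C)Ls_\beta\le(A+C)Ls_0 .$$
For $A\ge3C$, this gives $s_\beta\le2s_0$ and $\mu_u(\phi)\le8As_0L/N$. By (4.4), $u$ is also balanced outside an event of probability $1/K$.

*Step 5: removing the truncation.* Let $e_2$ denote the second elementary symmetric function of the eigenvalues. On regular sets, Step 2 gives
$$\Phi_T^2\le2e_2\big((Q^R_T)^{-1}\Gamma_T\big)+2\Phi_T .$$
Comparing the coefficients of $z^2$ in (5.4) shows that $\mu_u(2e_2)\le\bar\Phi^2$. Hence $\mu_u(\Phi^2;\text{ regular})\le\bar\Phi^2+2\bar\Phi$. Also $\Phi_T\le K^{15}$ for all $T$, so (5.6) gives $\mu_u(\Phi;\text{ irregular})\le K^{-15}$.

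Apply the inequality $\min(\Phi,1)\ge z\Phi-z^2\Phi^2$ on the regular sets, with $z=1/(2\bar\Phi+4)$. This yields
$$\mu_u(\min(\Phi,1))\ge\frac{\bar\Phi}{4(\bar\Phi+2)}-K^{-15}.$$
The left side is at most $32As_0L/N$, which is small. Therefore $\bar\Phi\le CAs_0L/N$. ∎

**Comparison with the effective variances.** For a positive definite $Q$ and a positive diagonal $\Psi$, put
$$\rho_k(\Psi,Q)=\min_\alpha\{(e_k-\alpha)'Q(e_k-\alpha)+\alpha'\Psi\alpha\}=[(Q^{-1}+\Psi^{-1})^{-1}]_{kk}.$$
The minimum is attained at $e_k-\alpha=(\Psi+Q)^{-1}\Psi e_k$. The function $\rho_k$ is increasing in both arguments, and $\rho_k(\gamma\Psi,Q)\le\gamma\rho_k(\Psi,Q)$ for $\gamma\ge1$. Moreover,
$$\rho_k(\Psi,Q^R)=\psi_kh_k .$$
Write $\Psi^B$ for $\Psi$ with the entries in $B$ replaced by $+\infty$, which forces $\alpha_B=0$. Admissibility says that $\rho_k(V/t,\bar\Sigma)\le\sigma_k^2$. Let $\Psi_0=nV/t$.

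**Lemma 5.4.** On an event of probability at least $1-C/K$, we have $Q^E\preceq10(n\bar\Sigma+\Psi_0)$, and the following hold for all $B$ with $|B|\le1/(4t)$.

(a) $\rho_k(\Psi_0^B,Q^E)\le4n\sigma_k^2$ for every $k$.

(b) If $\rho_k(\Psi^B,Q^E)\ge8t\psi_k$ for all $k\notin B$, then $\psi_k\le\Psi_{0,kk}$ for all $k\notin B$.

*Proof.* The matrix $(\bar\Sigma+V/t)^{-1/2}\Sigma_0(\bar\Sigma+V/t)^{-1/2}$ has norm at most one. Its trace is at most $\sum_kt\rho_k(V/t,\bar\Sigma)/\sigma_k^2\le r\le n$. Gordon's bound and Gaussian concentration give the first claim.

Insert the minimizer of (3.1) in the definition of $\rho_k(\Psi_0,Q^E)$. A chi-square bound and a union bound over $k$ give $\rho_k(\Psi_0,Q^E)\le2n\sigma_k^2$ for all $k$.

Let $F=((Q^E)^{-1}+\Psi_0^{-1})^{-1}$. Then $\sum_{l\in B}F_{ll}/\Psi_{0,ll}\le2t|B|\le1/2$. Therefore
$$F^{-1}-\sum_{l\in B}e_le_l'/\Psi_{0,ll}\succeq F^{-1}/2,$$
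which proves (a).

For (b), suppose that $\gamma=\max_{k\notin B}\psi_k/\Psi_{0,kk}$ exceeds one and is attained at $k$. Then
$$8t\psi_k\le\rho_k(\gamma\Psi_0^B,Q^E)\le4\gamma n\sigma_k^2=4t\psi_k,$$
which is impossible. ∎

**Proof of Theorem 3.3.** Work on the events of Lemmas 5.2–5.4, where $\bar\Phi\le1/4$. We have $Q^R\preceq2Q^E+2\Gamma$ and $\Gamma\preceq\bar\Phi(\Psi+Q^R)$. Hence $\Psi+Q^R\preceq4(\Psi+Q^E)$, and
$$\operatorname{Tr}\{\Delta(\Psi+Q^E)^{-1}\Delta'\}\le4\bar\Phi . \tag{5.11}$$

Let $v_k=(\Psi+Q^E)^{-1}\Psi e_k$. By (5.11), $\sum_k\|\Delta v_k\|^2/\psi_k\le4\bar\Phi$. The set $B=\{k:\|\Delta v_k\|^2>\theta\psi_k/8\}$ therefore satisfies
$$|B|\le32\bar\Phi/\theta\le1/(4t).$$
For $k\notin B$, balance and the variational formula for $\rho_k$ give
$$\frac{\theta\psi_k}2\le\rho_k(\Psi,Q^R)\le2\rho_k(\Psi,Q^E)+2\|\Delta v_k\|^2 .$$
Hence $\rho_k(\Psi^B,Q^E)\ge\theta\psi_k/8=8t\psi_k$. By Lemma 5.4,
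$$(\Psi+Q^E)_{B^c}\preceq(11n/t)\Upsilon_{B^c}.$$

For a positive definite $Q$ and any vector $v$, we have $v'Q^{-1}v\ge v_{B^c}'Q_{B^c}^{-1}v_{B^c}$. Apply this to the rows of $\Delta$ in (5.11). Since $n/\theta\le N$, we obtain
$$n|B|+\operatorname{Tr}(\Delta_{B^c}\Upsilon_{B^c}^{-1}\Delta_{B^c}')\le CN\bar\Phi\le CAs_0L .\qquad∎$$

**Proof of Theorems 3.4 and 3.5.** Work on the events of Lemmas 5.2 and 5.4. Take $(\beta,u)$ as in Lemma 5.3, and fix $k$. Let $B$ consist of $k$ and all $l$ with $S_{\beta,l}\cup S_{0,l}\ne\emptyset$. Then $|B|\le4s_0$, and the additional assumption gives
$$\theta|B|\le256c_0,\qquad\bar\Phi+\mu_u(\mathcal T_2)\le L/n . \tag{5.12}$$

Write $W=W_{-\{k\}}$, $W^\circ=W_{-B}$ and $\varrho^0=K^{-1}+E_k'WE_k$. We claim that
$$\varrho^0\le4n\sigma_k^2,\qquad z'Wz\ge\tfrac14\|z\|^2,\qquad(z'WE_k)^2\le C\,\frac{mL}n\,\|z\|^2\varrho^0 \tag{5.13}$$
for all $1\le m\le2\bar s$ and all $z$ in the span of $m$ groups.

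*The first claim.* For $l\notin B$ we have $R_l=E_l$, and hence
$$\rho_l(\Psi^B,Q^E)=\rho_l(\Psi^B,Q^R)\ge\theta\psi_l/2 .$$
Both parts of Lemma 5.4 apply. Since $W\preceq W^\circ$, they give
$$\varrho^0\le K^{-1}+E_k'W^\circ E_k=\rho_k(\Psi^B,Q^E)\le\rho_k(\Psi_0^B,Q^E)\le4n\sigma_k^2 .$$

*The second claim.* The Sherman–Morrison formula and (4.4) show that $R_l'W_{-\emptyset}R_l/\tilde\psi_l\le h_l\le2\theta$. Summing over $l\in B$ in (4.2) gives
$$W\preceq W^\circ\preceq2W_{-\emptyset}\preceq2W,\qquad R_l'W^\circ R_l\le4\theta\tilde\psi_l . \tag{5.14}$$
By (4.2) and (5.4), $W^\circ$ is the mean of $W_T$ under $\mu_u(\cdot\mid T\cap B=\emptyset)$. The conditioning event has probability at least $1/2$. For regular $T$, Lemma 5.2(i) gives $z'W_Tz\ge(63/64)\|z\|^2$. By (5.6), $z'W^\circ z\ge\|z\|^2/2$, and the claim follows from (5.14).

*The third claim.* Use the same representation of $W^\circ$, together with Lemma 5.2(ii), the inequality $W_T^2\preceq W_T$ and the Cauchy–Schwarz inequality. For every $l$ we obtain
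$$(z'W^\circ E_l)^2\le C\{mL/n+\mu_u(\mathcal T_2)\}\|z\|^2E_l'W^\circ E_l\le\epsilon^2\|z\|^2E_l'W^\circ E_l,$$
where $\epsilon=C\sqrt{mL/n}\le1$. With (5.14) and $E_l=R_l+\Delta_l$, this gives
$$|z'W^\circ E_k|\le\epsilon\|z\|\sqrt{2\varrho^0},\qquad|z'W^\circ R_l|\le2\|z\|\big(\epsilon\sqrt{\theta\tilde\psi_l}+\|\Delta_l\|\big),\qquad|R_l'WE_k|\le2\sqrt{\theta\tilde\psi_l\varrho^0}.$$
The resolvent identity reads
$$W=W^\circ-\sum_{l\in B\setminus\{k\}}W^\circ R_lR_l'W/\tilde\psi_l .$$
Therefore
$$|z'WE_k|\le C\|z\|\sqrt{\varrho^0}\,\Big\{\epsilon+\Big(\theta|B|\sum_{l\in B}\|\Delta_l\|^2/\psi_l\Big)^{1/2}\Big\}.$$
The matrix $\Delta$ vanishes outside the columns in $B$, and $\|H_B\|\le2\theta|B|\le1/2$. Hence
$$\bar\Phi=\operatorname{Tr}\{\Delta\Psi^{-1/2}(I-H)\Psi^{-1/2}\Delta'\}\ge\frac12\sum_l\|\Delta_l\|^2/\psi_l .$$
Now (5.12) completes the proof of (5.13).

*The conditional posterior.* Both (5.13) and the bound $\sum_{l\ne k}s_{\beta,l}\le2s_0$ are properties of $(\beta_l,\psi_l)_{l\ne k}$ alone. Condition on values for which they hold, and use (4.3). For any allowed $\beta_k$, apply (5.13) with $z=\Delta_k$ and $m=m_k$. Since $Cm_kL/n\le1/2$,
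$$\varrho_k=\varrho^0-2\Delta_k'WE_k+\Delta_k'W\Delta_k\ge\varrho^0\Big(1-\frac{Cm_kL}n\Big)\Big(1+\frac{\|\Delta_k\|^2}{32n\sigma_k^2}\Big).$$
It follows that
$$(\varrho_k/\varrho^0)^{-(n+2)/2}\le\exp\big\{CL(s_{\beta,k}+s_{0,k})-c\min(\|\Delta_k\|^2/\sigma_k^2,\,n)\big\}.$$

The support $S_{0,k}$ is allowed by the conditional prior, because $3s_0\le s^\star$. As in (5.10), the integral of $(\varrho_k/\varrho^0)^{-(n+2)/2}$ against the unnormalized conditional prior is at least $e^{-(A+C)Ls_{0,k}}$. Summing over supports and using Markov's inequality, we obtain
$$c\min(\|\Delta_k\|^2/\sigma_k^2,\,n)+(A-C)Ls_{\beta,k}\le(A+C)Ls_{0,k}+2L \tag{5.15}$$
except with conditional probability $Ce^{-2L}$. Since $d\le K\le e^L$, a union bound shows that (5.15) holds for all $k$ with high posterior probability.

If $s_{0,k}=0$, then (5.15) forces $s_{\beta,k}=0$. Otherwise, absorb $2L$ into the constant $C$. The right side is then at most $2\bar sL<cn$, so the minimum is its first argument. This proves Theorem 3.4.

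For Theorem 3.5, let $a=|S_{0,k}\setminus S_{\beta,k}|$ and $b=|S_{\beta,k}\setminus S_{0,k}|$. Since $m_k\le3s_{0,k}$, the signal condition gives $\|\Delta_k\|^2\ge aMA\sigma_k^2L$. So (5.15) yields
$$cMAa+(A-C)(b-a)\le2Cs_{0,k}.$$
For $M\ge2/c$ and $A\ge2C$, this implies $a+b\le4Cs_{0,k}/A$. ∎

**Proof of Proposition 3.2.** (a) The function
$$u\mapsto\log\det\{I+\operatorname{diag}(e^{u_k})\bar\Sigma\}-t\sum_ku_k$$
is coercive, by the expansion (5.2). At a minimizer, $w_k=te^{-u_k}$ satisfies (3.1) with equality. Taking $\alpha=0$ shows that $w_k\le\bar\Sigma_{kk}$.

Let $(\sigma_k^2)$ be admissible, and suppose that $\gamma=\max_kw_k/\sigma_k^2$ exceeds one and is attained at $k$. Then
$$w_k\le\rho_k(\gamma V/t,\bar\Sigma)=\gamma\rho_k(V/t,\bar\Sigma/\gamma)<\gamma\rho_k(V/t,\bar\Sigma)\le\gamma\sigma_k^2,$$
which is a contradiction.

(b) Rescale the responses so that $D=I$. Let $P$ be the projection in the statement, and take $\alpha=Pe_k$ in (3.1). The first term is at most $\|(I-P)e_k\|^2\le1$, and the second is $2(d/r)P_{kk}\le1$.

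(c) Let $w=8\tau(r/8)+8/K$ and $F=t\bar\Sigma(wI+t\bar\Sigma)^{-1}$. The constant vector $w$ is admissible if $F_{kk}\le t$ for all $k$. We have $\|F\|\le1$ and
$$\operatorname{Tr}F\le r/8+r\{\tau(r/8)+1/K\}/w=r/4 .$$
Each $F_{kk}$ is distributed as $\sum_i\operatorname{eig}_i(F)g_i^2/\sum_ig_i^2$, with independent standard normal $g_i$. By the chi-square bounds, the numerator is at most $3r/4$ except with probability $e^{-r/12}$. The denominator is at least $3d/4$ except with probability $e^{-d/64}$. A union bound over $k$ finishes the proof. ∎

**Proof of Theorem 3.6.** Rescale so that $D=I$, and write $\tau=\tau(2n)$. Averaged over $O$, the error matrix is distributed as $Z\Lambda^{1/2}O'$, where $Z$ is an $n\times d$ standard Gaussian matrix. This law is invariant under orthogonal transformations on both sides. It is therefore determined by the law of the eigenvalues of $Z\Lambda Z'$.

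Write $Z=(ZZ')^{1/2}U$, where $U$ has orthonormal rows and is independent of $ZZ'$. Let $\Xi=U\Lambda U'$. Then $Z\Lambda Z'$ has the same eigenvalues as $\Xi^{1/2}ZZ'\Xi^{1/2}$, and the law of $\Xi$ is invariant under conjugation. Consequently
$$E\overset{d}{=}\Xi^{1/2}\tilde Z,$$
where $\tilde Z$ is standard Gaussian and independent of $\Xi$. Given $\Xi$, the *columns* of $E$ are independent $\mathcal N(0,\Xi)$. By convexity, the Kullback–Leibler divergence of the law of $E+X\beta$ from that of $E$ is at most
$$\frac{\mathbb E\operatorname{Tr}\Xi^{-1}}{2n}\,\|X\beta\|_F^2 .$$

The mean of the inverse Wishart distribution gives
$$\mathbb E\operatorname{Tr}\Xi^{-1}=(d-n-1)\,\mathbb E\operatorname{Tr}(Z\Lambda Z')^{-1}.$$
Split the columns of $Z$ into consecutive blocks $Z_{(1)},Z_{(2)},\dots$ of size $2n$, discarding any remainder. Then
$$Z\Lambda Z'\succeq\sum_i\lambda_{2ni}Z_{(i)}Z_{(i)}',\qquad w:=\sum_i\lambda_{2ni}\ge\frac{d\tau}{2n}.$$
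The trace of the inverse is convex, and $\mathbb E\operatorname{Tr}(Z_{(i)}Z_{(i)}')^{-1}=n/(n-1)\le2$. Hence $\mathbb E\operatorname{Tr}(Z\Lambda Z')^{-1}\le2/w$. The divergence is therefore at most $2\|X\beta\|_F^2/\tau$.

Form $s_0$ disjoint sets of $\lfloor d/s_0\rfloor$ responses. In each set, choose one of the $\bar m$ pairs consisting of a response and a group. Give the designated column of that group the coefficient $b$, where $nb^2=\tau(\log\bar m)/32$.

A greedy packing gives a family $\mathcal C$ of such matrices in which any two members differ in at least $s_0/2$ choices, and
$$|\mathcal C|\ge(\sqrt{\bar m}/2)^{s_0}\ge\bar m^{s_0/4}\ge16 .$$
Each member is at divergence at most $s_0(\log\bar m)/16$ from the law of $E$. By Fano's inequality, every rule misidentifies some member with probability at least $1/2$. Distinct members have distinct supports and squared distance at least $s_0b^2$. Both conclusions follow. ∎
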